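\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\BC}{\mathbb C}
\newcommand{\BT}{\mathbb T}
\newcommand{\kk}{\Bbbk}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sV}{\mathsf V}
\newcommand{\vac}{|0\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
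\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Odd reflections and Seiberg duality]
{Odd reflections of super Yangians and Seiberg duality of quiver Yangians for all Cartan data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Morita class of a shifted quiver Yangian, with the Serre relations prescribed by its shuffle algebra, is invariant under mutation at any vertex without loops. For unshifted non-chiral quivers the two algebras are isomorphic, while for chiral quivers they need not be. It follows that the super Yangian of any basic classical or untwisted affine Lie superalgebra is independent of the Dynkin diagram. It also follows that the quiver Yangian of any toric Calabi-Yau threefold is independent of the brane tiling up to Morita equivalence, which establishes a conjecture of Li and Yamazaki in this form. The mutation theorem is proved in the trigonometric setup as well.
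\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary}
\

The Drinfeld presentation of a super Yangian starts from a Dynkin diagram, and a Lie superalgebra has many of those, related by odd reflections. For Drinfeld-Jimbo quantum superalgebras the choice does not matter~\cite{y}. Tsymbaliuk~\cite{t} raised the same question for Yangians and answered it in type $A$ through the RTT realization, a route that is also available in the orthosymplectic types~\cite{ft}. He also identified the positive halves, which do depend on the diagram, with shuffle algebras. For $D(2,1;\alpha)$, the independence is conjectured in~\cite[\S4.3]{lz}.

The question has a much wider form. Li and Yamazaki~\cite{ly} attached a \emph{quiver Yangian} to each brane tiling of a toric Calabi-Yau threefold. Different tilings of one threefold are related by quiver mutations (Seiberg dualities), of which odd reflections are a special case, and~\cite{ly} conjectured that the resulting algebras are isomorphic. Such isomorphisms have been constructed for certain non-chiral quivers of affine Dynkin type~\cite{b1,b2,vs}, and for type $A$ quantum toroidal superalgebras~\cite{bm}. Threefolds with a compact divisor have chiral quivers. For those, we are only aware of the formal map of~\cite{jnz} for local $\mathbb P^1\times\mathbb P^1$, which uses square roots of currents and is not defined on their modes.

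We treat arbitrary structure functions, rational or trigonometric, and arbitrary shifts. Our main result is that \emph{mutation at any fermionic vertex induces an explicit equivalence between the categories of all weight modules}. In the unshifted non-chiral case, it induces an isomorphism of algebras. No completions are involved. This answers the question of~\cite{t} in all basic classical and untwisted affine types, and proves the conjecture of~\cite{ly}, up to Morita equivalence, for all toric Calabi-Yau threefolds with generic equivariant parameters.

Let us be precise about the scope. First, as in~\cite{ne}, our Serre relations are all the relations that hold in the shuffle algebra. In finite types, this gives the same algebra as any Drinfeld presentation with the PBW property. Second, Morita equivalence cannot be replaced by isomorphism for general chiral quivers. Our example of this is not toric, and we do not decide whether chiral toric phases have abstractly isomorphic Yangians. Third, our trigonometric algebras have trivial central charge.

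The equivalence sends a module $M$ to the coinvariants of $\CF\otimes M$, where $\CF$ is the Fock space of free fermions, with respect to a family of anticommuting operators. The new generators come from the old ones by inserting a top exterior power of these operators. This is a loop analogue of the top adjoint powers in the Lusztig isomorphisms of Heckenberger~\cite{h}. The new arrows of the mutated quiver appear as determinants.

\subsection{Outline of the paper}
\

$\bullet$
In Section~\ref{sec algebras}, we define the algebra $\dot Y_s(g)$ of a Cartan datum $g$ and a shift $s$. Proposition~\ref{faithful} shows that its relations are exactly those which hold in all simple modules with rational lowest weights.

$\bullet$
In Section~\ref{sec mutation}, we state and prove the main results, Theorems~\ref{main} and~\ref{main iso}. The rank one case is Lemma~\ref{rank one}, and the key computation is Lemma~\ref{exchange}. Thanks to Proposition~\ref{faithful}, no Serre relation has to be checked, or even known.

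$\bullet$
In Section~\ref{sec super}, we deduce that super Yangians and quantum loop superalgebras do not depend on the Dynkin diagram, Theorem~\ref{super}.

$\bullet$
In Section~\ref{sec toric}, we deduce the Seiberg duality of quiver Yangians, Theorem~\ref{quiver}, and its consequence for toric threefolds, Theorem~\ref{toric}. Non-isomorphic dual algebras appear in Remark~\ref{sharp}.

\section{Yangians of Cartan data}\label{sec algebras}

\subsection{Setup and notations}
\

Let $\kk$ be a field of characteristic zero. We treat two cases at once. Each comes with a ring $\CO$, a set $S$ of punctures, a space $\CK(V)$ for each vector space $V$, and a map $\oint\colon\CK(V)\to V$.

\noindent
$\bullet$ \emph{Rational case:} $\CO=\kk[z]$, $S=\{\infty\}$, $\CK(V)=V((z^{-1}))$, and $\oint$ is the coefficient of $z^{-1}$.

\noindent
$\bullet$ \emph{Trigonometric case:} $\CO=\kk[z^{\pm1}]$, $S=\{\infty,0\}$, $\CK(V)=V((z^{-1}))\oplus V((z))$, and $\oint$ is the constant term of the first component minus that of the second.

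Rational functions are viewed in $\CK:=\CK(\kk)$ by expanding them at the punctures, and $\oint\CO=0$. We write $\CO_x$ for a copy of $\CO$ in a variable $x$. Elements of tensor products of such copies are called \emph{polynomials} in both cases.

Set $t_\infty=z^{-1}$ and $t_0=z$. For an algebra $R$, we call $h\in\CK(R)$ \emph{tame of order} $\ord h=(n_v)\in\BZ^S$ if its component at each $v\in S$ is $t_v^{-n_v}(\kappa_v+O(t_v))$ with an invertible \emph{leading coefficient} $\kappa_v$. We then set $\deg h=\sum_v n_v$. A function of $z,x$ is \emph{invariant} if it depends only on $z-x$ (rational case) or on $z/x$ (trigonometric case). A nonzero invariant rational function, expanded in $z$, is a tame and hence invertible element of $\CK(\CO_x)$.

Let $P$ be a nonzero element of $\CO$, or a nonzero invariant element of $\CO\otimes\CO_x$. The quotient by $P$ is free over $\kk$, respectively $\CO_x$, with the basis $1,z,\ldots,z^{\deg P-1}$, and the residue pairing $\oint pq/P$ on it is perfect. For a rational function $h$, we set
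\[
  \sN_P(h):=\prod_{z:\ P=0}h(z).
\]
The product is over the $\deg P$ roots of $P$ (nonzero ones in the trigonometric case), with multiplicities. If $h$ is a polynomial, this is the determinant of multiplication by $h$ modulo $P$.

All brackets are supercommutators, and operators act on tensor products by the Koszul rule. When two operators are interchanged, $\pm$ stands for the Koszul sign.

\subsection{The algebras $\wt Y_s(g)$ and $\dot Y_s(g)$}
\

\begin{Def}
A \emph{Cartan datum} $g$ consists of a finite set $I$, parities $|i|\in\BZ_2$, and invariant rational functions $g_{ij}(z,w)$, $i,j\in I$, such that $g_{ij}(z,w)g_{ji}(w,z)=1$.
\end{Def}

Let $\Lambda=\bigoplus_{i\in I}\BZ\alpha_i$, with the $\BZ^S$-valued bilinear form $\langle\alpha_i,\alpha_j\rangle:=\ord g_{ij}$ (the order in the first variable). We call $g$ \emph{non-chiral} if this form vanishes. A \emph{shift} is a homomorphism $s\colon\Lambda\to\BZ^S$, and we set $s_\lambda(\alpha):=s(\alpha)+\langle\alpha,\lambda\rangle$.

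Let $\wt Y_s(g)$ be the algebra with orthogonal idempotents $\{1_\lambda\}_{\lambda\in\Lambda}$ whose modules are the graded spaces $M=\bigoplus_\lambda M_\lambda$ with the following operators. For $i\in I$, there are operators $e_i[p],f_i[p]$ of degrees $\alpha_i,-\alpha_i$ and parity $|i|$, linear in $p\in\CO$. There is also an even series $\psi_i(z)$, which restricts to a tame element of $\CK(\End M_\lambda)$ of order $s_\lambda(\alpha_i)$. Its leading coefficients are denoted by $\kappa_{i,v}$, and their inverses are among the generators. The defining relations are
\begin{gather}
  [\psi_i(z),\psi_j(w)]=0,\label{R1}\\
  \psi_i(z)e_j[p]=e_j[g_{ij}(z,\cdot)p]\,\psi_i(z),\qquad
  \psi_i(z)f_j[p]=f_j[g_{ij}(z,\cdot)^{-1}p]\,\psi_i(z),\label{R2}\\
  [e_i[p],f_j[q]]=\delta_{ij}\oint pq\,\psi_i.\label{R3}
\end{gather}
The algebra $\wt Y_s(g)$ has an anti-involution $\sigma$ (without signs) that swaps $e_i[p]$ with $f_i[p]$ and fixes $\psi_i(z)$ and $1_\lambda$.

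Choose nonzero invariant polynomials $\zeta_{ij}$ such that
\begin{equation}\label{zeta}
  \zeta_{ij}(z,w)/\zeta_{ji}(w,z)=(-1)^{|i||j|}g_{ij}(z,w).
\end{equation}
For $i=j$, this is possible by Hilbert's Theorem 90. For $\beta=\sum\beta_i\alpha_i\in\BN^I$, let $W_\beta$ be the space of polynomials in $\beta_i$ variables of each color $i$ that are symmetric in each color. Write $c(x)$ for the color of a variable $x$. The \emph{shuffle algebra} $W=\bigoplus_\beta W_\beta$, cf.~\cite{fo,t}, has the product
\[
  (G\star G')(\mathbf x)=\sum_{\mathbf x=\mathbf x'\sqcup\mathbf x''}G(\mathbf x')G'(\mathbf x'')
  \prod_{x'\in\mathbf x',\,x''\in\mathbf x''}\zeta_{c(x'),c(x'')}(x',x'').
\]
Let $T$ be the tensor algebra of the span of all $e_i[p]$, and let $J^+$ be the kernel of the homomorphism $T\to W$, $e_i[p]\mapsto p\in W_{\alpha_i}$. Two solutions of~\eqref{zeta} differ by factors $h_{ij}(z,w)=h_{ji}(w,z)$. Multiplication by these factors over all unordered pairs of variables intertwines the two products. Hence $J^+$ depends only on $g$.

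\begin{Def}
The \emph{Yangian} $\dot Y_s(g)$ is the quotient of $\wt Y_s(g)$ by the ideal $J$ generated by $J^+$ and $J^-:=\sigma(J^+)$.
\end{Def}

If $g$ is non-chiral, the relations do not involve $\lambda$. Without the idempotents, they define a unital $\Lambda$-graded algebra $Y_s(g)$, and $1_\mu\dot Y_s(g)1_\lambda=Y_s(g)_{\mu-\lambda}$. In the chiral case, the idempotents are needed because the order of $\psi_i$ depends on the weight.

\subsection{Lowest weight modules}
\

A \emph{lowest weight} is a pair $(\lambda,\Psi)$, where $\lambda\in\Lambda$ and each $\Psi_i\in\CK$ is tame of order $s_\lambda(\alpha_i)$. It is \emph{rational} if all $\Psi_i$ are rational functions. Any finite set of coefficients of a lowest weight is matched by a rational one.

Place $W_\beta$ in degree $\lambda+\beta$, and for $G\in W$ set
\begin{equation}\label{W module}
\begin{gathered}
  e_i[p]G=p\star G,\qquad
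  \psi_i(z)G=\Psi_i(z)\prod_{x\in\mathbf x}g_{i,c(x)}(z,x)\cdot G,\\
  (f_i[q]G)(\mathbf x)=-(-1)^{|i|}\oint
  \frac{q(z)\Psi_i(z)G(\mathbf x,z)}{\prod_{x\in\mathbf x}(-1)^{|i||c(x)|}\zeta_{c(x),i}(x,z)},
\end{gathered}
\end{equation}
where $z$ has color $i$. Relations (\ref{R1},~\ref{R2}) are clear. In $f_j[q]e_i[p]G$, the terms where $z$ is not the argument of $p$ add up to $(-1)^{|i||j|}e_i[p]f_j[q]G$. The remaining term is $-(-1)^{|i|}\delta_{ij}\oint pq\psi_i\cdot G$, due to~\eqref{zeta}. This gives~\eqref{R3}, so $W$ is a $\wt Y_s(g)$-module.

Therefore, the universal module generated by a vector $\mathsf v$ of degree $\lambda$ with $f_i[q]\mathsf v=0$ and $\psi_i\mathsf v=\Psi_i\mathsf v$ is nonzero. Let $L(\lambda,\Psi)$ be its unique simple quotient. As usual, $L(\lambda,\Psi)$ has a nondegenerate symmetric form which is contravariant with respect to $\sigma$. It is a subquotient of~\eqref{W module}, so it is killed by $J^+$, and then by $J^-$. Thus $L(\lambda,\Psi)$ is a $\dot Y_s(g)$-module.

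\begin{Lem}\label{generic}
Let $y_1,\ldots,y_m\in T$ be homogeneous and linearly independent modulo $J^+$. Then the vectors $y_a\mathsf v\in L(\lambda,\Psi)$ are linearly independent outside the zero set of a nonzero polynomial in finitely many coefficients of $\Psi$. This remains true if the leading coefficients of $\Psi$ are fixed.
\end{Lem}

\begin{proof}
We may assume that all $y_a$ have the same degree $\alpha_{i_1}+\ldots+\alpha_{i_n}$. Let $G_a\in W$ be their images. The scalars $f_{i_n}[z^{r_n}]\cdots f_{i_1}[z^{r_1}]G_a$ are polynomials in the coefficients of $\Psi$. It suffices to find a nonzero $m\times m$ minor in the matrix they form.

Expand $G_a(z_1,\ldots,z_n)/\prod_{b<c}\zeta_{i_c,i_b}(z_c,z_b)$ for $|z_1|\gg\cdots\gg|z_n|$. These series are linearly independent, so some $m$ monomials give a nonzero minor of their coefficients. Now add $\tau z^{-N}$ to the component at $\infty$ of each $\Psi_i$. The above scalars become polynomials in $\tau$ of degree $\le n$. Up to a common sign, their $\tau^n$-coefficients are the coefficients of $\prod_b z_b^{N-r_b-1}$ in our series (of $\prod_b z_b^{N-r_b}$ in the trigonometric case). For $N\gg0$, all the chosen monomials have this form with $r_b\geq0$. The corresponding minor has a nonzero coefficient of $\tau^{nm}$.
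\end{proof}

Let $\{y_a\}\subset T$ be homogeneous lifts of a basis of $T/J^+$. Due to (\ref{R1}--\ref{R3}), every element of $\dot Y_s(g)1_\lambda$ has the form
\begin{equation}\label{normal form}
  y=\sum_{a,b}y_a\,h_{ab}\,\sigma(y_b)1_\lambda,
\end{equation}
where the $h_{ab}$ are polynomials in the coefficients of the $\psi_i$, Laurent in the leading ones.

\begin{Prop}\label{faithful}
If some $h_{ab}\ne0$, then $y$ acts nontrivially on $L(\lambda-\beta,\Psi)$ for some rational $\Psi$, where $\beta$ is the degree of one of the $y_b$ occurring in~\eqref{normal form}. In particular, the expression~\eqref{normal form} is unique, and $J$ is the intersection of the annihilators of all $L(\lambda,\Psi)$ with rational $\Psi$.
\end{Prop}

\begin{proof}
Choose $\beta$ of minimal height among the degrees of the $y_b$ that occur. For $\mathsf w\in L(\lambda-\beta,\Psi)_\lambda$, we have
$y\mathsf w=\sum h_{ab}(\Psi)\,(y_b\mathsf v,\mathsf w)\,y_a\mathsf v$,
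where only the $y_b$ of degree $\beta$ contribute. By Lemma~\ref{generic}, there is a rational $\Psi$ such that one of these $h_{ab}(\Psi)$ is nonzero, and both finite families $\{y_a\mathsf v\}$, $\{y_b\mathsf v\}$ are linearly independent. As the form is nondegenerate, $y\mathsf w\neq0$ for some $\mathsf w$.
\end{proof}

\section{Mutation at a fermionic vertex}\label{sec mutation}

\subsection{The main results}
\

Fix a \emph{fermionic} vertex $k\in I$, that is, one with $|k|=\bar1$ and $g_{kk}=1$. In this section, $i$ and $j$ denote elements of $I\setminus\{k\}$. Write
\[
  g_{ki}(z,x)=B_i(z,x)/A_i(z,x),\qquad a_i:=\deg A_i,\qquad b_i:=\deg B_i,
\]
with coprime invariant polynomials $A_i,B_i$. They generate the unit ideal of $\CO\otimes\CO_x$.

\begin{Def}\label{def mutation}
The \emph{mutation} of $g$ at $k$ is the Cartan datum $g'$ with $|k|'=\bar1$, $|i|'=|i|+a_i$,
\[
  g'_{kk}=1,\qquad g'_{ki}=g_{ki}^{-1},\qquad g'_{ik}=g_{ik}^{-1},\qquad g'_{ij}=g_{ij}m_{ij},
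\]
where
\begin{equation}\label{meson}
  m_{ij}(u,x):=\frac{\sN_{A_i(\cdot,u)}\big(g_{kj}(\cdot,x)\big)}{\sN_{A_j(\cdot,x)}\big(g_{ki}(\cdot,u)\big)}.
\end{equation}
\end{Def}

We identify the lattice of $g'$ with $\Lambda$ via
\[
  \alpha'_k=-\alpha_k,\qquad \alpha'_i=\alpha_i+a_i\alpha_k.
\]
This preserves the form $\langle\,,\rangle$, since $\ord m_{ij}=a_i\langle\alpha_k,\alpha_j\rangle+a_j\langle\alpha_i,\alpha_k\rangle$. A shift $s$ for $g$ is thus also a shift for $g'$. The following are the main results of this paper:

\begin{Thm}\label{main}
For any Cartan datum $g$, fermionic vertex $k$, and shift $s$, the functor $\Phi$ of~\eqref{Phi} is an equivalence from the category of $\dot Y_s(g)$-modules to the category of $\dot Y_s(g')$-modules.
\end{Thm}

\begin{Thm}\label{main iso}
Let $g$ be non-chiral, and let $d$ be the sum of the components of $s(\alpha_k)$.

\noindent
(a) If $d\geq0$, then $Y_s(g')\simeq\Mat_{2^d}(Y_s(g))$.

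\noindent
(b) There is an isomorphism $Y_0(g')\simeq Y_0(g)$ of $\Lambda$-graded algebras such that $\kappa'_{k,v}\mapsto\kappa_{k,v}^{-1}$ and $\kappa'_{i,v}\mapsto\kappa_{i,v}\kappa_{k,v}^{a_i}$.
\end{Thm}

\subsection{Free fermions}
\

We recall standard facts on the fermionic Fock space, cf.~\cite[Ch.~10]{ps}. Consider the Clifford algebra with odd generators $\gamma[a],\gamma^*[a]$, linear in $a\in\CK$, and relations
\[
  [\gamma[a],\gamma^*[b]]=\oint ab,\qquad [\gamma[a],\gamma[b]]=[\gamma^*[a],\gamma^*[b]]=0.
\]
Let $U=z^{-1}\kk[[z^{-1}]]$ in the rational case, and $U=z^{-1}\kk[[z^{-1}]]\oplus\kk[[z]]$ in the trigonometric case. Then $\CK=\CO\oplus U=\CO\oplus U^\perp$. The Fock space $\CF$ is the module induced from an even vector $\vac$ killed by $\gamma[U]$ and $\gamma^*[U^\perp]$. It is the exterior algebra on $\gamma[\CO]\oplus\gamma^*[\CO]$. We grade it by giving $\gamma,\gamma^*$ the degrees $\alpha_k,-\alpha_k$. Let $\ell\colon\CF\to\kk$ be the functional with $\ell\vac=1$ and kernel $\gamma[\CO]\CF+\gamma^*[\CO]\CF$.

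Let $R$ be a commutative algebra. Then $\gamma[a],\gamma^*[a]$ act on $\CF_R:=\CF\otimes R$ for all $a\in\CK(R)$, and the $R$-linear operators commuting with them are scalars. For a tame $h\in\CK(R)$, there is an $R$-linear automorphism $\Gamma(h)$ of $\CF_R$, of degree $(\deg h)\alpha_k$ and unique up to $R^\times$, such that
\begin{equation}\label{Gamma}
  \Gamma(h)\gamma[a]=\pm\gamma[ha]\Gamma(h),\qquad \Gamma(h)\gamma^*[a]=\pm\gamma^*[a/h]\Gamma(h).
\end{equation}
Indeed, let $U_R\subset\CK(R)$ be the analogue of $U$. The lattice $hU_R$ depends only on $\ord h$, and $\CF_R$ is also induced from a vector killed by $\gamma[hU_R]$ and $\gamma^*[h^{-1}U_R^\perp]$. The map $\Gamma(h)$ sends $\vac$ to this vector.

\subsection{The functor $\Phi$ and the rank one case}
\

Let $M$ be a $\dot Y_s(g)$-module, and write $\psi:=\psi_k$. We view $e_i(x),f_i(x)$ as maps $M\otimes\CO_x\to M$, $m\otimes p\mapsto e_i[p]m$ or $f_i[p]m$. The following relations hold in $M$, because the corresponding elements lie in $J^\pm$ by~\eqref{zeta}:
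\begin{equation}\label{quadratic}
\begin{gathered}
  {}[e_k[p],e_k[q]]=[f_k[p],f_k[q]]=0,\\
  e_i(x)e_k[pB_i]=\pm e_k[pA_i]e_i(x),\qquad f_i(x)f_k[pA_i]=\pm f_k[pB_i]f_i(x).
\end{gathered}
\end{equation}
Note also that $\psi$ commutes with $e_k[p]$ and $f_k[p]$. On $V:=\CF\otimes M$, consider the odd operators
\[
  \chi[p]:=e_k[p]-\gamma[p],\qquad \chi^*[p]:=f_k[p]+\gamma^*[p\psi]\qquad(p\in\CO).
\]
All of them anticommute, due to (\ref{R3},~\ref{quadratic}). Define the $\Lambda$-graded space
\begin{equation}\label{Phi}
  \Phi(M):=V/\big(\chi[\CO]V+\chi^*[\CO]V\big),
\end{equation}
with the projection $\pr\colon V\to\Phi(M)$. The operators
\begin{equation}\label{new k}
  e'_k[p]:=\gamma^*[p],\qquad f'_k[p]:=\gamma[p/\psi],\qquad \psi'_k:=\psi^{-1}
\end{equation}
supercommute with $\chi$ and $\chi^*$, since $\oint\CO=0$. Hence they act on $\Phi(M)$, and they clearly satisfy (\ref{R1}--\ref{R3}) among themselves.

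Fix a coset $\lambda+\BZ\alpha_k$. The order of $\psi$ is constant on it, and we set $d:=\deg\psi$. Let $R$ be the polynomial ring in the coefficients of $\psi$, with the leading ones inverted. Let $C$ be the Clifford $R$-algebra generated by $e_k[p],f_k[p]$, subject to~\eqref{R3} and the first line of~\eqref{quadratic}. Let $C'$ be the analogous algebra with $\psi^{-1}$ in place of $\psi$. Then $\CF_R$ is a $(C',C)$-bimodule: the left action is~\eqref{new k}, and the right action is
\[
  \xi\cdot e_k[p]=(-1)^{|\xi|}\gamma[p]\xi,\qquad \xi\cdot f_k[p]=-(-1)^{|\xi|}\gamma^*[p\psi]\xi.
\]
On our coset, $\Phi(M)=\CF_R\otimes_CM$.

\begin{Lem}\label{rank one}
If $d\geq0$, then $\CF_R$ is a free right $C$-module with a homogeneous basis of $2^d$ elements (namely $\vac$ if $d=0$), and $C'\to\End_C(\CF_R)$ is an isomorphism. If $d\leq0$, the same holds with the roles of $C$ and $C'$ exchanged.
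\end{Lem}

\begin{proof}
Write $\CO_R=\CO\otimes R$. Inside $\sV:=\gamma[\CK(R)]\oplus\gamma^*[\CK(R)]$, consider
\[
  \sE=\gamma[\CO_R]\oplus\gamma^*[\psi\CO_R],\qquad
  \sE'=\gamma^*[\CO_R]\oplus\gamma[\psi^{-1}\CO_R],\qquad
  \sL=\gamma[U_R]\oplus\gamma^*[U_R^\perp].
\]
The generators of $C$ and $C'$ act through $\sE$ and $\sE'$, while $\sL$ kills $\vac$. The symmetry $\gamma\leftrightarrow\gamma^*$, $\psi\leftrightarrow\psi^{-1}$, $U\leftrightarrow U^\perp$ allows us to assume $d\geq0$.

The lattices $\psi U_R$ and $\psi^{-1}U_R^\perp$ depend only on $\ord\psi$. Comparing them with $\CO_R$ monomial by monomial, we find that $\sE\cap\sL=0$ and $\sE'+\sL=\sV$. We also find that
\[
  \sL_0:=\sE'\cap\sL=\gamma[\psi^{-1}\CO_R\cap U_R]
\]
is free of rank $d$ and pairs perfectly with $\sV/(\sE\oplus\sL)$. Choose $\nu_1,\ldots,\nu_d\in\gamma^*[\CO_R]$ dual to a basis of $\sL_0$, and let $\sL_1\subset\sE'$ be their span. Then $\sV=\sL_1\oplus\sE\oplus\sL$. By the PBW theorem for Clifford algebras, the vectors $\nu_{r_1}\cdots\nu_{r_m}\vac$ with $r_1<\cdots<r_m$ form a basis of $\CF_R$ over $C$.

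Let $\sE_1$ be the orthogonal complement of $\sL_0\oplus\sL_1$ in $\sE'$, so that $C'=\mathrm{Cl}(\sL_0\oplus\sL_1)\otimes\mathrm{Cl}(\sE_1)$. The first factor maps isomorphically onto $\Mat_{2^d}(R)\subset\Mat_{2^d}(C)$. We have $\sE_1\subset\sL_0^\perp=\sE\oplus\sL$ and $\sE'/\sL_0\simeq\sV/\sL$. Therefore, the projection $\tau\colon\sE_1\to\sE$ along $\sL$ is bijective. Since $w\vac=\tau(w)\vac$ for $w\in\sE_1$, the algebra $\mathrm{Cl}(\sE_1)$ preserves $\vac C$. The resulting homomorphism $\mathrm{Cl}(\sE_1)\to\End_C(\vac C)=C$ is bijective on the generating modules, hence is an isomorphism. As $\sE_1$ anticommutes with the $\nu_r$, the result follows.
\end{proof}

Thus $\CF_R$ is an invertible bimodule in all cases. A homogeneous $\xi\in\CF_R$ defines a natural map $\iota_\xi\colon M\to\Phi(M)$, $m\mapsto\pr(\xi\otimes m)$, on our coset. A homogeneous $C$-linear map $\pi\colon\CF_R\to C$ defines a natural map $\pi\colon\Phi(M)\to M$. By invertibility, $\pi\iota_\xi\in C$ and $\iota_\xi\pi\in C'$, and there are finite decompositions
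\begin{equation}\label{dual bases}
  \mathrm{id}_{\Phi(M)}=\sum_r\iota_{\xi_r}\pi_r,\qquad \mathrm{id}_M=\sum_r\pi'_r\iota_{\xi'_r}.
\end{equation}

\subsection{Descent of currents}
\

A \emph{field} is a linear map $X(x)\colon V\otimes\CO_x\to V$, with modes $X[p]=X(\cdot\otimes p)$. A \emph{series} is an $\CO_x$-linear map $X(x)\colon V\otimes\CO_x\to\CK(V)$, where $\CK(V)$ is taken in the variable $x$. Its modes are its coefficients. We refer to both as \emph{currents}. A current may be multiplied on the left by elements of $\End(V)\otimes\CO_x$, and on the right by all $\CO_x$-linear endomorphisms of $V\otimes\CO_x$.

For a pair of polynomials $a=(p,q)$, set $\theta[a]=\chi[p]+\chi^*[q]$. Pairs are multiplied componentwise, and variables other than $z$ are treated as scalars. Let $P=(P_1,P_2)$ and $Q$ be pairs of nonzero invariant polynomials in $z,x$. We say that a homogeneous current $X$ has \emph{type} $(P,Q)$ if
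\[
  X\,\theta[Pa]=\pm\theta[Qa]\,X\qquad\text{for all }a.
\]
For a pair $h=(h_1,h_2)$, set $\sN_P(h)=\sN_{P_1}(h_1)\sN_{P_2}(h_2)$. If $h_1,h_2$ are polynomials, define the ordered products
\[
  \theta_P^h:=\prod_{0\leq r<\deg P_1}\chi[z^rh_1]\prod_{0\leq r<\deg P_2}\chi^*[z^rh_2],\qquad \theta_P:=\theta_P^{(1,1)}.
\]
If $X$ has type $(P,Q)$, then $\pr X\theta[a_1]\cdots\theta[a_m]$ is an alternating function of the classes of the $a_r$ modulo $P$. Hence $\pr X\theta_P\theta[a]=0$ for all $a$. We thus get a current $\ol X$ on $\Phi(M)$, of parity $|X|+\deg P_1+\deg P_2$, such that
\begin{equation}\label{descent}
  \ol X\pr=\pr X\theta_P,\qquad\text{and more generally}\qquad \sN_P(h)\,\ol X\pr=\pr X\theta_P^h.
\end{equation}
In the next lemma, identities with rational coefficients are read with the denominators cleared.

\begin{Lem}\label{exchange}
Let $X(u)$ and $X'(x)$ have types $(P,Q)$ and $(P',Q')$. If $XX'=\pm\rho\,X'X$ for a rational function $\rho(u,x)$, then
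\[
  \ol X\;\ol{X'}=\pm\rho\,\frac{\sN_P(P'/Q')}{\sN_{P'}(P/Q)}\;\ol{X'}\;\ol X.
\]
\end{Lem}

\begin{proof}
Let $n,n'$ be the numbers of factors in $\theta_P,\theta_{P'}$. Applying~\eqref{descent} twice, we get
\[
  \sN_P(Q')\sN_{P'}(P)\,\ol X\;\ol{X'}\pr=\pr X\theta_P^{Q'}X'\theta_{P'}^{P}=(-1)^{n|X'|}\pr XX'\theta_P^{P'}\theta_{P'}^{P}.
\]
In the same way,
\[
  \sN_{P'}(Q)\sN_P(P')\,\ol{X'}\;\ol X\pr=(-1)^{n'|X|+nn'}\pr X'X\theta_P^{P'}\theta_{P'}^{P}.
\]
Comparing the right-hand sides gives the claim, with the sign $(-1)^{(|X|+n)(|X'|+n')}$.
\end{proof}

\subsection{The new generators}
\

Let $\Gamma_i(x):=\Gamma(A_i/B_i)$, acting on $\CF\otimes\CO_x$. It will be normalized below. Consider two fields and a series on $V$:
\[
\begin{array}{lll}
  E_i(x):=\Gamma_i(x)\otimes e_i(x), &\quad P=(B_i,1), &\quad Q=(A_i,1),\\[2pt]
  F_i(x):=1\otimes f_i(x), &\quad P=(1,A_i), &\quad Q=(1,B_i),\\[2pt]
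  H_i(x):=\Gamma_i(x)\otimes\psi_i(x), &\quad P=(B_i,A_i), &\quad Q=(A_i,B_i).
\end{array}
\]
They have the indicated types. For the summands $e_k,f_k$ of $\chi,\chi^*$, this follows from (\ref{R2},~\ref{R3},~\ref{quadratic}). For the summands $\gamma,\gamma^*$, it follows from~\eqref{Gamma} together with
\[
  \psi\,e_i(x)=(B_i/A_i)\,e_i(x)\psi,\qquad \psi f_i(x)=(A_i/B_i)f_i(x)\psi.
\]
The same formulas give
\begin{equation}\label{mixed}
\begin{gathered}
  {}[E_i,f'_k[p]]=[F_i,e'_k[p]]=0,\\
  H_i\,e'_k[pA_i]=\pm e'_k[pB_i]H_i,\qquad H_i\,f'_k[pB_i]=\pm f'_k[pA_i]H_i.
\end{gathered}
\end{equation}

The next lemma shows that inserting $\theta_P$ loses no information. Set
\[
  \eta_r:=\gamma^*[z^rA_i/B_i]\quad(0\leq r<b_i),\qquad \eta^*_r:=\gamma[z^rB_i/(A_i\psi)]\quad(0\leq r<a_i).
\]

\begin{Lem}\label{strip}
Let $X$ be one of $E_i,F_i,H_i$. Up to a unit of $\CO_x$, the current $X$ is obtained from $X\theta_P$ by finitely many operations of the form $Z\mapsto e'_k[z^r]Z+\epsilon Z\eta_r$ and $Z\mapsto f'_k[z^r]Z+\epsilon Z\eta^*_r$, with $\epsilon\in\{1,-1\}$.
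\end{Lem}

\begin{proof}
We have $e'_k[z^r]X=\pm X\eta_r$ for $X=E_i,H_i$, and $f'_k[z^r]X=\pm X\eta^*_r$ for $X=F_i,H_i$. In these cases, the operations take $X\omega$ to $X[\eta_r,\omega]$ and $X[\eta^*_r,\omega]$ up to a sign, for any homogeneous $\omega$ and a suitable $\epsilon$. Now $[\eta_r,\chi^*[p]]=[\eta^*_r,\chi[p]]=0$, while
\[
  [\eta_r,\chi[z^{r'}]]=-\oint z^{r+r'}A_i/B_i,\qquad [\eta^*_r,\chi^*[z^{r'}]]=\oint z^{r+r'}B_i/A_i.
\]
These matrices, of sizes $b_i$ and $a_i$, are invertible over $\CO_x$. Indeed, the residue pairings are perfect, and each of $A_i,B_i$ is a unit modulo the other. Bracketing $\theta_P$ with all the relevant $\eta_r,\eta^*_r$ produces their determinants.
\end{proof}

The above constructions also apply to $M=\kk$ with $e_k=f_k=0$ and $\psi=1$, and to the series $\Gamma_i(x)$ in place of $H_i(x)$. In this case $V=\CF$, $\Phi(M)=\kk$, $\pr=\ell$, and $\ol\Gamma_i(x)$ is an element of $\CO_x$. Since $\ell e'_k[p]=\ell f'_k[p]=0$, Lemma~\ref{strip} shows that $\ol\Gamma_i$ divides all values of $\ell\Gamma_i$. But $\Gamma_i$ is invertible, so $1$ is such a value. Thus $\ol\Gamma_i$ is a unit, and we normalize $\Gamma_i$ by
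\begin{equation}\label{normalization}
  \ol\Gamma_i(x)=1.
\end{equation}

For a general $M$, we now define
\begin{equation}\label{new i}
  e'_i:=(-1)^{b_i|i|}\,\ol E_i,\qquad f'_i:=\ol F_i,\qquad \psi'_i:=\ol H_i.
\end{equation}
They have degrees $\alpha'_i,-\alpha'_i,0$ and parities $|i|',|i|',\bar0$. By construction,
\begin{equation}\label{finite sum}
  \psi'_i(u)\iota_\xi\ \text{ is a finite sum of terms }\ p(u)\,\iota_{\xi'}\psi_i(u)c\ \text{ with }p\in\CO_u,\ c\in C.
\end{equation}
Together with~\eqref{dual bases}, this shows that $\psi'_i(u)$ restricts to an element of $\CK(\End\Phi(M)_\mu)$ for each $\mu$.

\begin{Prop}\label{relations}
The operators {\normalfont(\ref{new k},~\ref{new i})} satisfy the relations {\normalfont(\ref{R1}--\ref{R3})} for $g'$.
\end{Prop}

\begin{proof}
On $\Phi(M)_\mu$, the products of $\psi'_i(u)$ with a current in $x$, in either order, have poles of bounded order in $u$. Hence identities between them may be divided by nonzero invariant polynomials in $u,x$. The relations involving the vertex $k$ therefore follow from~\eqref{mixed} and from (\ref{R1},~\ref{R2}) for $\psi$.

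Next, we have $[E_i[p],F_j[q]]=\delta_{ij}\oint pqH_i$. Moreover, $E_i$ supercommutes with $\chi^*$, and $F_j$ supercommutes with $\chi$. Moving all $\chi,\chi^*$ to the right, we get
\[
  [\ol E_i[p],\ol F_j[q]]\pr=(-1)^{b_i|j|}\pr\,[E_i[p],F_j[q]]\,\theta_{(B_i,A_j)}
  =\delta_{ij}(-1)^{b_i|i|}\oint pq\,\ol H_i\pr.
\]
This is~\eqref{R3}.

Finally, $\Gamma_i(u)\Gamma_j(x)=\pm\rho_{ij}\Gamma_j(x)\Gamma_i(u)$ for a unit $\rho_{ij}\in\CO_u\otimes\CO_x$, by the uniqueness in~\eqref{Gamma}. Define $n_{ij}$ by~\eqref{meson} with the norms $\sN_{B_i},\sN_{B_j}$ in place of $\sN_{A_i},\sN_{A_j}$. Lemma~\ref{exchange} gives
\[
  \ol H_i\ol F_j=\frac{1}{g_{ij}m_{ij}}\,\ol F_j\ol H_i,\qquad
  \ol H_i\ol E_j=g_{ij}\rho_{ij}n_{ij}\,\ol E_j\ol H_i,\qquad
  \ol H_i\ol H_j=\frac{\rho_{ij}n_{ij}}{m_{ij}}\,\ol H_j\ol H_i,
\]
where the currents with indices $i$ and $j$ are taken in the variables $u$ and $x$. The last identity also holds for $\ol\Gamma_i=\ol\Gamma_j=1$, so that $\rho_{ij}n_{ij}=m_{ij}$. This proves (\ref{R1},~\ref{R2}).
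\end{proof}

\subsection{Lowest weights and leading terms}
\

It remains to see that $\psi'_i$ is tame of the correct order. We first compute it in the simple modules. In type $A$, such formulas are due to Molev~\cite{m} and Lu~\cite{lu}.

Let $L=L(\lambda,\Psi)$ with $\Psi$ rational, and let $L^0:=\bigoplus_nL_{\lambda+n\alpha_k}$. Write $\Psi_k=\mathsf B/\mathsf A$ with coprime $\mathsf A,\mathsf B\in\CO$, and define
\begin{equation}\label{new weight}
\begin{gathered}
  \lambda':=\lambda+(\deg\mathsf A)\alpha_k,\qquad \Psi'_k:=\Psi_k^{-1},\\
  \Psi'_i(u):=\Psi_i(u)\,\sN_{\mathsf A}\big(g_{ik}(u,\cdot)\big)\,\sN_{A_i(\cdot,u)}(\Psi_k).
\end{gathered}
\end{equation}
Then $\ord\Psi'_i=s_{\lambda'}(\alpha_i)+a_is_{\lambda'}(\alpha_k)=s_{\lambda'}(\alpha'_i)$. Thus $(\lambda,\Psi)\mapsto(\lambda',\Psi')$ takes rational lowest weights for $g$ to those for $g'$. It is a bijection: one recovers first $\Psi_k$, and then $\lambda$ and $\Psi_i$.

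\begin{Lem}\label{lowest}
The space $\Phi(L^0)$ is generated under the $e'_k[p]$ by a nonzero vector $\mathsf v'$ of degree $\lambda'$. This vector is killed by all $f'_k[p],f'_i[p]$, and $\psi'_k,\psi'_i$ act on it by $\Psi'_k,\Psi'_i$.
\end{Lem}

\begin{proof}
The form $\oint pq\Psi_k$ on $\CO$ has radical $\mathsf A\CO$. So $L^0$ is the exterior algebra of $\CO/\mathsf A$, where $e_k$ acts by multiplication and $f_k$ by contraction. Let $\mathsf w$ be its top vector. It has degree $\lambda'$, and $\psi_i(u)$ acts on it by
$\Psi^{\mathsf w}_i(u):=\Psi_i(u)\sN_{\mathsf A}(g_{ik}(u,\cdot))$.

As a $C$-module, $L^0$ is generated by $\mathsf w$ with the relations $\psi\mathsf w=\Psi_k\mathsf w$ and $e_k[\CO]\mathsf w=f_k[\mathsf A\CO]\mathsf w=0$. We have
\begin{equation}\label{on top}
  \chi[p](\xi\otimes\mathsf w)=-\gamma[p]\xi\otimes\mathsf w,\qquad
  \chi^*[\mathsf Ap](\xi\otimes\mathsf w)=\gamma^*[\mathsf Bp]\xi\otimes\mathsf w.
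\end{equation}
Hence $\Phi(L^0)=\CF/(\gamma[\CO]\CF+\gamma^*[\mathsf B\CO]\CF)$. This is the exterior algebra of $\CO/\mathsf B$, generated under the $e'_k[p]$ by $\mathsf v':=\pr(\vac\otimes\mathsf w)$. All $f'_k[p]$ and $f'_i[p]$ kill $\mathsf v'$ for degree reasons.

For $\xi\in\CF$ of degree zero, $\pr(\xi\otimes\mathsf w)=\ell(\xi)\mathsf v'$. We apply~\eqref{descent} with $h=(1,\mathsf A)$, then~\eqref{on top}, and then~\eqref{descent} for $M=\kk$ with $h=(1,\mathsf B)$. This gives
\[
  \sN_{A_i}(\mathsf A)\,\psi'_i(u)\mathsf v'=\pr H_i(u)\theta_P^{(1,\mathsf A)}(\vac\otimes\mathsf w)
  =\Psi_i^{\mathsf w}(u)\,\sN_{A_i}(\mathsf B)\,\ol\Gamma_i(u)\,\mathsf v'.
\]
It remains to use~\eqref{normalization}.
\end{proof}

Fix a puncture $v$. Let $h\in\CO^\times$ be the leading coefficient at $v$ of $g_{ik}(u,z)$, expanded in $u$. Then $\Gamma(h)$ has degree zero and preserves the kernel of $\ell$, so we may normalize it by $\ell\Gamma(h)=\ell$. The invertible operator $D_{i,v}:=\Gamma(h)\otimes\kappa_{i,v}$ conjugates $\chi[p],\chi^*[p],e'_k[p]$ to $\chi[hp],\chi^*[p/h],e'_k[p/h]$. In particular, it acts invertibly on $\Phi(M)$.

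\begin{Lem}\label{tame}
On $\Phi(M)_\mu$, the series $\psi'_i$ is tame of order $s_\mu(\alpha'_i)$. Its leading coefficient at $v$ is $c\,\kappa_{k,v}^{a_i}D_{i,v}$, where $c\in\kk^\times$ depends only on $i,v,s_\mu(\alpha_k)$, and $c=1$ if $s_\mu(\alpha_k)=0$.
\end{Lem}

\begin{proof}
Let $c$ be the leading coefficient of $\sN_{A_i}(t_v^{-n})$, where $n$ is the $v$-component of $s_\mu(\alpha_k)$. The lemma asserts that certain natural operators $Z$ on $\Phi(M)_\mu$ vanish. They are the coefficients of $\psi'_i$ beyond the stated order, and the difference between the coefficient of that order and $c\,\kappa_{k,v}^{a_i}D_{i,v}$.

For $M=L$, they vanish on $\mathsf v'$ by Lemma~\ref{lowest}. They then vanish on all of $\Phi(L^0)$ by~\eqref{R2}, since $g'_{ik}$ has order $\langle\alpha'_i,\alpha'_k\rangle$ and leading coefficient $1/h$.

By~\eqref{finite sum}, each $\pi_rZ\iota_{\xi_{r'}}$ is the action of an element of $\dot Y_s(g)$ built from $e_k,f_k$ and the Cartan generators. It has the form~\eqref{normal form} with all $y_b$ of degrees in $\BN\alpha_k$, and it kills every $L^0$. By Proposition~\ref{faithful}, it is zero. Hence $Z=0$, due to~\eqref{dual bases}.
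\end{proof}

Combining Proposition~\ref{relations} and Lemma~\ref{tame}, we see that $\Phi(M)$ is a $\wt Y_s(g')$-module, naturally in $M$.

\subsection{Proofs of the main results}
\

\begin{proof}[Proof of Theorem~\ref{main}]
The functor $M\mapsto M_\lambda$ is represented by $\dot Y_s(g)1_\lambda$. By~\eqref{dual bases}, each functor $\Phi_\mu\colon M\mapsto\Phi(M)_\mu$ is a direct summand of a finite sum of these functors, and conversely. So the $\Phi_\mu$ are represented by finitely generated projective modules which generate the category. Let
\[
  Y^\sharp:=\bigoplus_{\mu,\nu\in\Lambda}\mathrm{Hom}(\Phi_\mu,\Phi_\nu)
\]
be the algebra of their natural transformations. By Morita's theorem, $\Phi$ is an equivalence from $\dot Y_s(g)$-modules to $Y^\sharp$-modules. We have constructed a homomorphism $\varphi\colon\wt Y_s(g')\to Y^\sharp$. It suffices to show that $\varphi$ is surjective and that its kernel is the defining ideal $J'$ of $\dot Y_s(g')$.

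\emph{Step 1: $\varphi$ is surjective.}
Let $\mathcal N$ be the span of the natural maps $\varphi(y')\iota_\xi\colon M_\lambda\to\Phi(M)_\mu$. We claim that $\iota_\xi y\in\mathcal N$ for all $\xi$ and all $y\in\dot Y_s(g)$. By induction on the length of a word, it is enough to treat the generators $y$. For $y\in C$, we have $\iota_\xi y=\iota_{\xi\cdot y}$.

Call a current $Z$ \emph{good} if all modes of $m\mapsto\pr Z(\xi\otimes m)$ lie in $\mathcal N$ for all $\xi$. Good currents are stable under left multiplication by $e'_k[p],f'_k[p]$. They are also stable under right multiplication by $\CO_x$, $\eta_r$, $\eta_r^*$, and $\Gamma_i^{-1}$, which only replace $\xi$ by elements of $\CF_R\otimes\CO_x$. For $X=E_i,F_i,H_i$, the current $X\theta_P$ is good by~\eqref{new i}. Hence $X$ is good by Lemma~\ref{strip}, and so are $e_i,f_i,\psi_i$. Finally, $\iota_\xi\kappa_{i,v}^{-1}=D_{i,v}^{-1}\iota_{\Gamma(h)\xi}$ lies in $\mathcal N$ by Lemma~\ref{tame}. This proves the claim.

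By~\eqref{dual bases} and Yoneda's lemma, $Y^\sharp$ is spanned by the elements $\iota_\xi y\pi$. By the claim, it is spanned by the elements $\varphi(y')\iota_{\xi'}\pi$. These lie in the image of $\varphi$, because $\iota_{\xi'}\pi\in C'$.

\emph{Step 2: the kernel of $\varphi$ is $J'$.}
Let $L$ run over the modules $L(\lambda,\Psi)$ with rational $\Psi$. If $Z\in Y^\sharp$ kills all $\Phi(L)$, then each $\pi Z\iota_\xi\in\dot Y_s(g)$ kills all $L$. So $Z=0$, by Proposition~\ref{faithful} and~\eqref{dual bases}. Thus $\ker\varphi$ is the intersection of the annihilators of the modules $\Phi(L)$.

Each $\Phi(L)$ is simple over $Y^\sharp$, hence over $\wt Y_s(g')$ by Step 1. By Lemma~\ref{lowest}, it is the simple module of lowest weight $(\lambda',\Psi')$. As~\eqref{new weight} is a bijection, every rational lowest weight for $g'$ occurs. Proposition~\ref{faithful} for $g'$ now gives $\ker\varphi=J'$.
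\end{proof}

\begin{proof}[Proof of Theorem~\ref{main iso}]
In the non-chiral case, $R$, $C$, and $d$ are the same on all cosets. The basis of Lemma~\ref{rank one} gives a natural isomorphism $\Phi(M)\simeq M^{\oplus2^d}$. It identifies $\mathrm{Hom}(\Phi_\mu,\Phi_\nu)$ with the part of degree $\nu-\mu$ in $\Mat_{2^d}(Y_s(g))$, graded using the degrees of the basis vectors. Since $\Phi$ commutes with translations of the grading, the matrix $\varphi(y'1_\mu)$ does not depend on $\mu$. We get a graded homomorphism $Y_s(g')\to\Mat_{2^d}(Y_s(g))$. It is bijective in each degree, because $\dot Y_s(g')\simeq Y^\sharp$. This proves (a).

For $s=0$, the basis is $\vac$. The element $h$ in the definition of $D_{i,v}$ is a constant, so $\Gamma(h)\vac=\vac$. Part (b) now follows from~\eqref{new k} and Lemma~\ref{tame}.
\end{proof}

\begin{Rem}
In the rational case, set $e_k(u)=\sum_{r\geq0}e_k[z^r]u^{-r-1}$, and define $f_k(u)$ likewise. The isomorphism of Theorem~\ref{main iso}(b) sends
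\[
  e'_k(u)\mapsto-f_k(u)\psi_k(u)^{-1},\qquad f'_k(u)\mapsto e_k(u)\psi_k(u)^{-1}.
\]
These are the formulas used at the mutated vertex in~\cite{jnz}, up to signs. If $a_i=1$ and $g_{ki}$ equals $1$ at infinity, then $f'_i[p]\mapsto[f_i[p],f_k[1]]$, as in a classical odd reflection.
\end{Rem}

\section{Super Yangians and quantum loop superalgebras}\label{sec super}

Let $\kk=\BC$. Let $\fg$ be a basic classical Lie superalgebra (we take $\mathfrak{sl}(n|n)$ in type $A(n-1,n-1)$), or its untwisted affinization. Let $\Pi=\{\alpha_i\}_{i\in I}$ be a system of simple roots, and set $c_{ij}=(\alpha_i,\alpha_j)$. In the rational and trigonometric cases, respectively, define
\[
  [c]:=\frac{z-w+c/2}{z-w-c/2},\qquad [c]:=\frac{q^cz-w}{z-q^cw}.
\]
Here $q^c=e^{\hbar c}$, and we assume that $q^{2(\alpha,\beta)}\neq1$ for all roots with $(\alpha,\beta)\neq0$. Note that $[-c]=[c]^{-1}$. The Cartan datum $g^\Pi$ has the parities of $\Pi$ and
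\[
  g_{ij}=\begin{cases}[2c_{ii}]/[c_{ii}] & \text{if } i=j\text{ and }\alpha_i\text{ is odd},\\ [c_{ij}] & \text{otherwise.}\end{cases}
\]
The \emph{super Yangian} $Y(\fg,\Pi)$ is the quotient of the rational $Y_0(g^\Pi)$ by the central relations $\kappa_{i,\infty}=1$. The \emph{quantum loop superalgebra} $U_q(L\fg,\Pi)$ is the quotient of the trigonometric $Y_0(g^\Pi)$ by the central relations $\kappa_{i,\infty}\kappa_{i,0}=1$. For affine $\fg$, these are the affine super Yangian and the quantum toroidal superalgebra.

\begin{Thm}\label{super}
Up to isomorphism, the superalgebras $Y(\fg,\Pi)$ and $U_q(L\fg,\Pi)$ do not depend on~$\Pi$.
\end{Thm}

\begin{proof}
Up to the Weyl group and a sign, which do not change $g^\Pi$, any two simple systems are related by odd reflections~\cite[Appendix]{lss}. Let $\Pi'$ be the reflection of $\Pi$ at an isotropic root $\alpha_k$. By Theorem~\ref{main iso}(b), it suffices to show that the mutation $g'$ of $g^\Pi$ is $g^{\Pi'}$.

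We have $a_i=1$ if $c_{ik}\neq0$, and $a_i=0$ otherwise. So the roots $\alpha'_i$, the parities, and the functions $g'_{ik}$ are those of $\Pi'$. Let $i,j\neq k$. If $c_{ik}c_{jk}=0$, then $m_{ij}=1$ and $c'_{ij}=c_{ij}$. Otherwise, \eqref{meson} gives
\[
  m_{ij}=[c_{ik}+c_{jk}],\qquad\text{while}\qquad c'_{ij}=c_{ij}+c_{ik}+c_{jk}.
\]
We now use the list of Dynkin diagrams~\cite{fss}. Every proper subdiagram of an affine diagram is of finite type.

\emph{Case 1: $i\neq j$.}
We need $[c_{ij}][c_{ik}+c_{jk}]=[c'_{ij}]$, which holds as soon as one of the three arguments is zero. If $c_{ij}\neq0$, then $i,j,k$ form a triangle. The triangles with an isotropic vertex are diagrams of $D(2,1;\alpha)$, $G(3)$, $\mathfrak{osp}(3|2)^{(1)}$, or $\mathfrak{sl}(2|1)^{(1)}$. In the first three cases $c_{ij}+c_{ik}+c_{jk}=0$, and in the last one $c_{ik}+c_{jk}=0$.

\emph{Case 2: $i=j$.}
The vertices $i,k$ form a diagram of $\mathfrak{sl}(2|1)$ or $\mathfrak{osp}(3|2)$, and $g'_{ii}=g_{ii}[2c_{ik}]$. For $\mathfrak{sl}(2|1)$, one of $\alpha_i,\alpha'_i$ is isotropic and the other is even, so $g'_{ii}=[c'_{ii}]$ as required. For $\mathfrak{osp}(3|2)$, we have $c_{ii}=-c_{ik}$ and $c'_{ii}=c_{ik}$. If $\alpha_i$ is even, then $g'_{ii}=[2c'_{ii}]/[c'_{ii}]$. If $\alpha_i$ is odd, then $g'_{ii}=[c'_{ii}]$.
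\end{proof}

In the classical types, explicit generators of $J^+$ for $U_q(L\fg,\Pi)$ are given in~\cite{nt}. For Yangians, the following standard argument shows that Theorem~\ref{super} applies to every presentation of the correct size, such as those of~\cite{t}.

Let $\dim\fg<\infty$. Let $Z$ be an algebra defined by (\ref{R1}--\ref{R3}) for $g^\Pi$ with $\psi_i=1+\sum_{r\geq0}h_{i,r}z^{-r-1}$, together with some homogeneous relations among the $e_i[p]$ and some among the $f_i[p]$. Filter $Z$ by giving $e_i[z^r],f_i[z^r],h_{i,r}$ the degree $r$. We say that $Z$ has the \emph{PBW property} if $Z=Z^+\otimes\BC[h_{i,r}]\otimes Z^-$, and the symbols of the generators identify $\gr Z$ with $U(\fg[t])$ and $\gr Z^\pm$ with $U(\fn^\pm[t])$.

\begin{Prop}
If $Z$ has the PBW property, then $Z=Y(\fg,\Pi)$.
\end{Prop}

\begin{proof}
By the triangular decomposition, $Z$ acts on every $L(\lambda,\Psi)$ with leading coefficients $1$. By Lemma~\ref{generic} and contravariance, its extra relations lie in $J^\pm$.

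Conversely, let $y\in J^+$ be homogeneous, nonzero in $Z$, and of minimal height among such elements. By the uniqueness of~\eqref{normal form}, $[f_i[1],y]$ is a combination of elements of $J^+$ of smaller height, with coefficients in $\BC[h_{i,r}]$. So it vanishes in $Z$. Hence the symbol $\bar y\in S(\fn^+[t])\subset S(\fg[t])$ is invariant under $\fn^-$. For a positive root $\alpha$, the part of $[f_\alpha,\bar y]$ that involves the Cartan variables is
\[
  \sum_r\big([f_\alpha,e_\alpha]t^r\big)\,\partial\bar y/\partial(e_\alpha t^r).
\]
Thus all partial derivatives of $\bar y$ vanish, a contradiction. The same argument applies to $J^-$.
\end{proof}

\section{Quiver Yangians and toric Calabi-Yau threefolds}\label{sec toric}

\subsection{Seiberg duality}
\

We now work in the rational case. Let $Q$ be a finite quiver with vertex set $I$ and with weights $t_a\in\kk$ on its arrows. Let $q_{ij}$ be the number of arrows $i\to j$. Following~\cite{ly,gly}, its Cartan datum is
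\begin{equation}\label{bond}
  |i|=1+q_{ii},\qquad g_{ij}(z,w)=\varepsilon_{ij}\frac{\prod_{a\colon i\to j}(z-w+t_a)}{\prod_{a\colon j\to i}(z-w-t_a)}.
\end{equation}
Here the signs satisfy $\varepsilon_{ii}=1$ and $\varepsilon_{ij}\varepsilon_{ji}=(-1)^{q_{ij}+q_{ji}}$. The datum is non-chiral exactly when $q_{ij}=q_{ji}$ for all $i,j$, and we then take $\varepsilon_{ij}=1$. We denote the resulting \emph{quiver Yangian} by $\dot Y_s(Q)$, and its unital version by $Y_s(Q)$. The choice of signs is immaterial:

\begin{Lem}\label{twist}
Let $g,g^\circ$ be Cartan data with $(-1)^{|i|^\circ|j|^\circ}g^\circ_{ij}=c_{ij}(-1)^{|i||j|}g_{ij}$ for some $c_{ij}\in\kk^\times$ with $c_{ii}=1$. Then $\dot Y_s(g)\simeq\dot Y_s(g^\circ)$.
\end{Lem}

\begin{proof}
We have $c_{ij}c_{ji}=1$. Choose bicharacters $\omega,\tau$ of $\Lambda$ such that
\[
  \omega(\alpha_i,\alpha_j)/\omega(\alpha_j,\alpha_i)=c_{ij},\qquad
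  \omega(\alpha_i,\alpha_j)\tau(\alpha_j,\alpha_i)=(-1)^{|i||j|+|i|^\circ|j|^\circ}.
\]
Multiply $e_i1_\lambda$, $f_i1_\lambda$, $\psi_i1_\lambda$ by $\omega(\alpha_i,\lambda)$, $\tau(\alpha_i,\lambda-\alpha_i)$, $(\omega\tau)(\alpha_i,\lambda-\alpha_i)$, respectively. This turns (\ref{R1}--\ref{R3}) for $g$ into the same relations for $g^\circ$. It matches the simple modules with rational lowest weights, so it matches the ideals $J$ by Proposition~\ref{faithful}.
\end{proof}

Deleting two arrows that form a $2$-cycle of total weight zero does not change~\eqref{bond}. Let $k$ be a vertex without loops. We may thus assume that no $2$-cycle through $k$ has weight zero. The \emph{mutation} $\mu_kQ$ is defined as follows. For each pair of arrows $a\colon i\to k$ and $b\colon k\to j$, add an arrow $i\to j$ of weight $t_a+t_b$. Then reverse the arrows at $k$ and negate their weights.

\begin{Thm}\label{quiver}
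The algebras $\dot Y_s(Q)$ and $\dot Y_s(\mu_kQ)$ are Morita equivalent for every shift $s$. If $Q$ is non-chiral, then $Y_0(Q)\simeq Y_0(\mu_kQ)$.
\end{Thm}

\begin{proof}
The vertex $k$ is fermionic. The roots of $A_i(\cdot,x)$ are $x+t_a$ for $a\colon i\to k$, and those of $B_i(\cdot,x)$ are $x-t_b$ for $b\colon k\to i$. The two sets are disjoint by our assumption. In~\eqref{meson}, the factors $\sN_{A_i}(A_j)$ and $\sN_{A_j}(A_i)$ cancel up to a sign. Hence, up to a sign, $m_{ij}(u,x)$ equals
\[
  \prod_{a\colon i\to k,\ b\colon k\to j}(u-x+t_a+t_b)\Big/\prod_{a\colon j\to k,\ b\colon k\to i}(u-x-t_a-t_b).
\]
So the functions of $g'$ agree with those of $\mu_kQ$ up to signs. By~\eqref{meson}, $m_{ii}$ equals $(-1)^{a_i(b_i-a_i)}$ at infinity. Therefore, $(-1)^{|i|'}g'_{ii}$ equals $(-1)^{|i|+a_ib_i}$ at infinity. This is also its value for $\mu_kQ$, which has $a_ib_i$ new loops at $i$. The first claim now follows from Theorem~\ref{main} and Lemma~\ref{twist}.

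If $Q$ is non-chiral, then $a_i=b_i$ and all $m_{ij}$ equal $1$ at infinity. So $g'$ is exactly the datum of $\mu_kQ$, and Theorem~\ref{main iso}(b) applies.
\end{proof}

\begin{Rem}\label{sharp}
The first claim cannot be improved to an isomorphism, even for $s=0$. Let $Q$ be the quiver $1\to2\to3$ with zero weights, so that $\mu_2Q$ is an oriented triangle. In the abelianization of $\dot Y_0$ the idempotents are central, so all $e_i,f_i$ vanish, and~\eqref{R3} forces each $\psi_i$ to be a polynomial. The abelianization is therefore a direct sum of domains. There is one for each $\lambda$ with all $\langle\alpha_i,\lambda\rangle\geq0$, and it has Krull dimension $3+\sum_i\langle\alpha_i,\lambda\rangle$. For $Q$, these dimensions are unbounded (take $\lambda=n\alpha_3$). For the triangle, they all equal $3$. Thus $\dot Y_0(Q)\not\simeq\dot Y_0(\mu_2Q)$.
\end{Rem}

\subsection{Toric threefolds}
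\

A \emph{brane tiling} is a bipartite graph $G$ on the torus $\BT$ whose faces are discs. We assume that it is \emph{minimal} in the sense of~\cite{gk}. This means that, in the universal cover, no zig-zag path is closed or uses an edge twice, and no two of them pass through two common edges in the same order. The homology classes of the zig-zag paths form the boundary of a convex lattice polygon $\Delta$, the toric diagram of a Calabi-Yau threefold.

By~\cite[Theorem 2.5]{gk}, every convex lattice polygon arises in this way. Moreover, any two minimal tilings with the same polygon are related, through minimal tilings, by two kinds of moves: contracting or inserting a $2$-valent vertex, and the spider move (urban renewal) at a square face.

The dual graph of $G$ is a quiver $Q_G\subset\BT$ whose faces are oriented cycles. Fix generic equivariant parameters, that is, an injective homomorphism $t\colon H_1(\BT,\BZ)\to\kk$. We weight $Q_G$ by a cellular cocycle representing $t$. The cocycle condition is the loop constraint of~\cite{ly}. Adding a coboundary only translates the variable $z$ at each vertex, so it does not change the algebra.

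\begin{Thm}\label{toric}
Up to Morita equivalence, $\dot Y_0(Q_G)$ depends only on $\Delta$ and $t$. If $Q_G$ is non-chiral, then $Y_0(Q_G)$ depends only on $\Delta$ and $t$ up to isomorphism.
\end{Thm}

\begin{proof}
Contracting a $2$-valent vertex deletes a $2$-cycle of weight zero from $Q_G$. Urban renewal at a square face $k$ reverses the four arrows at $k$ and adds the four composite arrows. With the weights of $\mu_kQ_G$, we again get a cocycle representing $t$. In view of Theorem~\ref{quiver}, we only need to check that $k$ has no loop and lies on no $2$-cycle of weight zero.

Let $\epsilon_1,\ldots,\epsilon_4$ be the sides of the square, in cyclic order. Incoming and outgoing arrows alternate around it. So a loop at $k$, or a $2$-cycle through $k$, crosses two consecutive sides, say $\epsilon_1,\epsilon_2$, with a common corner $p$. A loop would make $p$ univalent, contradicting minimality.

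A $2$-cycle of weight zero is contractible, since $t$ is injective. It lifts to the boundary of a disc in the universal cover, and this boundary meets the graph only in $\epsilon_1$ and $\epsilon_2$. Label the sides so that a zig-zag path runs through $\epsilon_1,p,\epsilon_2$. This path is infinite in both directions and cannot cross the boundary again, so $p$ lies inside the disc. Only one other zig-zag path meets the disc. It enters along $\epsilon_2$ and leaves along $\epsilon_1$. Every edge lies on two different zig-zag paths, so there are no edges inside the disc, and $p$ is $2$-valent.

The second path therefore runs through $\epsilon_3,\epsilon_2,\epsilon_1,\epsilon_4$. At the corner opposite to $p$, a zig-zag path turns from $\epsilon_3$ to $\epsilon_4$. These two paths pass through $\epsilon_3$ and $\epsilon_4$ in the same order, contradicting minimality.
\end{proof}

\end{document}
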